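\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\DD}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\Htl}{H^1_{\mathrm{tame\ loop}}}

\title{Rigidity of classical torsors and Abhyankar's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be a strict normal crossing divisor, with any number of branches, in a henselian regular local scheme over a field of zero or large characteristic. We prove that a torsor under a group of classical type which is unramified outside $D$ is generically isomorphic to a unique tame loop torsor. The same holds for smooth schemes in mixed characteristic when $D$ contains the special fibre. The proof rests on a rigidity theorem for torsors on curves over arbitrary fields.
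\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a henselian regular local ring with fraction field $K$, whose residue field has characteristic exponent $p$. Let $f_1,\dots,f_r$ be part of a regular system of parameters, and put $D=\dv(f_1\cdots f_r)$ and $A_D=A[1/f_1\cdots f_r]$. If $\dim A=r=1$ and $p\neq 2$, every quadratic form over $A_D$ can be written $q_0\perp f_1q_1$ with $q_0,q_1$ regular over $A$. In higher dimension the natural models are the forms
\[
\perp_{I\subset\{1,\dots,r\}}\ \Bigl(\prod_{i\in I}f_i\Bigr)\,q_I .
\]
However, when a form over $A_D$ is diagonalized over $K$, the entries have arbitrary divisors. So it is not clear that the form has this shape, even over $K$.

For a general group $G$ the models are the \emph{tame loop torsors} of P.~Gille \cite{Gi}. They are obtained from the Kummer covers of Abhyankar's lemma by means of cocycles without denominators. Loop torsors were first studied over Laurent polynomial rings \cite{GP}. There Chernousov, Gille and Pianzola proved that, in good characteristic, every torsor under a reductive group is Zariski locally isomorphic to a unique loop torsor \cite{CGP}.

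Over $A_D$, the main theorem of \cite{Gi} gives the uniqueness half of this classification. It says that $\Htl(A_D,G)$ injects into $H^1(K_v,G)$, where $v$ is the order valuation of $A$. We prove the existence half for classical groups.

We call a smooth affine group scheme $G$ \emph{classical} if $G^0$ is reductive, $G/G^0$ is finite \'etale of order at most $2$, and no twist of $G^0$ by a $G$-torsor over a field has a factor of type $F_4$, $E_6$, $E_7$, $E_8$ or trialitarian $D_4$. All isogeny types, all radicals and the type $G_2$ are allowed. We write $\ell\geq1$ for the rank of $G^0$. Let $H^1(K,G)_{nr}$ be the set of classes which come from $H^1(A_{\mathfrak p},G)$ for every height one prime $\mathfrak p$ of $A_D$. Consider the following condition.

\medskip
\noindent (H) \emph{There is a regular homomorphism $V\to A$, where $V$ is either a prime field, or a discrete valuation ring with perfect residue field of which a uniformizer maps to one of the $f_i$.}
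\medskip

\noindent It holds if $A$ contains a field, and it holds if $f_1=p$.

\begin{theorem}\label{main}
Assume {\rm(H)}. Let $G$ be a classical $A$-group scheme, defined over $V$ if it is not connected. Assume that $p=1$ or $p>\ell+1$. Then base change is a bijection
\[
\Htl(A_D,G)\xrightarrow{\ \sim\ }H^1(K,G)_{nr}.
\]
In particular, every $G$-torsor over $A_D$ is Zariski locally isomorphic to a tame loop torsor, which is unique up to isomorphism.
\end{theorem}

There is no restriction on $\dim A$, on $r$, or on the isotropy of $G$. For a finite group, the corresponding statement is Abhyankar's lemma combined with Zariski--Nagata purity. For $r=0$ it is the henselian case of the purity question of Colliot-Th\'el\`ene and Sansuc \cite{CTS}; see \cite{CP,Pa10} for earlier results on particular groups.

The proof in \cite{CGP} restricts torsors to the fibres of $\Gm^n\to\Gm^{n-1}$, and it depends on the fact that these are rational curves. A torsor over $A_D$ is defined only on an \'etale neighbourhood, where the corresponding curves have arbitrary genus. We therefore need a substitute in every genus for the theorem of Raghunathan and Ramanathan on the affine line \cite{RR}. The simplest form of it is the following.

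\begin{theorem}\label{curves}
Let $K$ be a field of characteristic $0$ or $>\ell+1$, and let $G$ be a classical $K$-group. Let $E$ be a $G$-torsor over a smooth connected affine $K$-curve $C$, and let $a\in C(K)$. There is a connected finite \'etale cover $C'\to C$, with a $K$-point above $a$, over which $E$ is Zariski locally isomorphic to the constant torsor $E_a$.
\end{theorem}

The idea of exploiting divisibility in a generalized Jacobian is Suslin's \cite{Su,SV}; for Witt groups see \cite{Ya}. Torsors have no transfers, so that argument does not apply directly. We pass instead through three abelian obstructions: a Galois cohomology class, a hermitian Witt class, and a norm class. We treat the second by the residue method of \cite{GHKS}, and the third by the norm principle of Gille and Merkurjev \cite{Gi97,Me}. We then apply the result to a henselian disc, which lets us contract $\Spec A_D$ along its coordinates.

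In the last section we remove (H) for quadratic forms and Azumaya algebras over $A_D$. This answers the question on stable diagonalizability at the end of \cite[\S7.2]{Gi}.

We do not settle the excluded exceptional types, nor general classical groups when (H) fails. We also do not decide which Zariski locally trivial torsors are trivial. For $\mathrm{GL}_N$ that problem is Rao's conjecture; see \cite[\S7.1]{Gi}, and \cite{Ce,Li} for the case $r=1$.

\section{Preliminaries}

Let $e$ be twice the least common multiple of the orders of the finite subgroups of $\mathrm{GL}_\ell(\ZZ)$. It is divisible by $(\ell+1)!$, and its prime divisors are the primes $\le\ell+1$. \emph{In Sections 2--4, the integer $e$ is invertible in all rings considered.} A torus of rank $\le \ell$ over a normal local domain is split by a Galois cover of degree dividing $e$. So its torsors over any semilocal algebra are killed by $e$.

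\subsection{Specialization}\label{spec}
Let $G$ be an extension of a finite \'etale group by a reductive group. Over a discrete valuation ring, two generically isomorphic $G$-torsors are isomorphic. This is due to Nisnevich and Guo \cite{Guo}; see \cite[Theorem A.2]{Gi} for non-connected groups. We use two consequences.

\smallskip
(S1) Generically isomorphic $G$-torsors over a regular local ring have isomorphic closed fibres. To see this, divide successively by the members of a regular system of parameters.

(S2) For a field $L$, the map $H^1(L,G)\to H^1(L((s)),G)$ is injective.

\subsection{Tame loop torsors and finite subgroups}\label{loop}
Let $B$ be a finite Galois cover of $A$ containing a primitive $n$-th root of unity, with $n$ prime to $p$. Put $B_{D,n}=B_D[f_1^{1/n},\dots,f_r^{1/n}]$. A \emph{tame loop torsor} is the torsor defined by a cocycle
\[
\Gal(B_{D,n}/A_D)=\mu_n(B)^r\rtimes\Gal(B/A)\longrightarrow G(B)
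\]
for some such $B$ and $n$. If $S\subset G$ is a finite \'etale $A$-subgroup of order prime to $p$, every $S$-torsor over $A_D$ induces a tame loop $G$-torsor \cite[\S5.3]{Gi}.

The next lemma is due to Chernousov, Gille and Reichstein \cite{CGR}. We recall the argument because we need the order of $S$.

\begin{lemma}\label{finite}
Let $G$ be a classical group over a field or a henselian discrete valuation ring $\Lambda$. There is a finite \'etale subgroup $S\subset G$, of order dividing a power of $e$, such that $H^1(L,S)\to H^1(L,G)$ is onto for every field $L$ over $\Lambda$.
\end{lemma}

\begin{proof}
Let $T$ be a maximal torus and $N=N_G(T)$. Then $W=N/T$ is finite \'etale of order dividing $e$, and every $G$-torsor over a field reduces to $N$ \cite[\S2.8]{Gi}.

The $T$-torsor $N\to W$ is killed by $e$. Hence $N/T[e]\to W$ has a section as a morphism of schemes, and this extension is given by a $2$-cocycle $c\colon W\times W\to T$. The norm of $c$ in the second variable is a cochain with coboundary $c^{|W|}$. Thus $N/T[e^2]\to W$ has a homomorphic section. Let $S_1\subset N$ be the preimage of its image, and put $S=S_1\cdot T[e^3]$.

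If $P$ is an $N$-torsor over $L$, then $P/S_1$ is a torsor under a torus of rank $\ell$, and $P/S$ is its $e$-th multiple. So $P/S$ has an $L$-point, which means that $P$ reduces to $S$.
\end{proof}

\subsection{Basic groups}\label{basic}
Let $G$ be a connected classical group over a field. The isogeny
\begin{equation}\label{isog}
G^{sc}\times\mathrm{rad}(G)\longrightarrow G
\end{equation}
has a central \'etale kernel $\mu$, killed by a power of $e$. The group $G^{sc}$ is a product of Weil restrictions of absolutely almost simple groups. We call these simple groups, together with the tori of rank $\le\ell$, \emph{basic}.

For a central simple algebra with involution $(\cA,\sigma)$ of either kind, let $U=U(\cA,\sigma)$ be the group defined by $\sigma(u)u=1$. By \cite[\S\S25--26]{KMRT}, the basic groups form two families.

\smallskip
(I) The groups $\mathrm{Sp}(\cA,\sigma)$ and the groups of type $G_2$. For these there is a map $G\to U$ which is injective on $H^1$ over all fields. In the first case it is the identity. In the second case, an octonion algebra is determined by its norm form.

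(II) The kernels in the following exact sequences, in which $T$ is a torus:
\[
1\to G\to H\xrightarrow{\ \nu\ }T\to1 .
\]
\begin{itemize}
\item[(a)] $G$ is a torus and $H$ is a quasi-trivial torus.
\item[(b)] $G=\mathrm{SL}_1(\cA)$ and $H=\mathrm{GL}_1(\cA)$.
\item[(c)] $G=\mathrm{SU}(\cA,\sigma)$ and $H=U$.
\item[(d)] $G=\mathrm{Spin}(\cA,\sigma)$ and $H=(G\times\Gm)/\mu_2$, a central extension of $U^0$ by $\Gm$.
\end{itemize}
In cases (a) and (b), the $H$-torsors over fields are trivial.

\begin{lemma}\label{norm}
In case {\rm(II)}, let $L'/L$ be a finite extension of fields over the base field. Then $T(L)^e\subset\nu H(L)$ and $N_{L'/L}(\nu H(L'))\subset\nu H(L)$.
\end{lemma}

\begin{proof}
Case (a) is clear. In the other cases, the first inclusion follows by restricting $\nu$ to the radical of $H$.

The variety $H$ is rational; in (c) and (d) this comes from the Cayley transform. So for perfect $L$, the second inclusion is the norm principle for $R$-trivial elements \cite{Gi97,Me}.

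If $L$ is imperfect, lift $\cA$ and $\sigma$ to a Cohen ring $O$ of $L$. Lift $L'$ to a complete discrete valuation ring $O'$, finite over $O$, with $O'\otimes_OL=L'$. An element of $H(L')$ lifts to some $h\in H(O')$. The $G$-torsor $\nu^{-1}(N_{O'/O}\,\nu(h))$ over $O$ is generically trivial by the case of characteristic $0$. Its closed fibre is therefore trivial by (S1).
\end{proof}

\begin{lemma}\label{insep}
Let $L'/L$ be a purely inseparable extension, and let $G$ be a classical $L$-group or a group $U(\cA,\sigma)$. Then $H^1(L,G)\to H^1(L',G)$ is injective.
\end{lemma}

\begin{proof}
We may assume that $q=[L':L]$ is finite; it is prime to $e$. For $U(\cA,\sigma)$ the statement is the theorem of Bayer-Fluckiger and Lenstra \cite{BL}.

In general, by twisting, it suffices to show that a torsor $E$ with an $L'$-point is trivial. Finite \'etale groups have the same points and the same cohomology over $L$ and over $L'$. Applying this to $G/G^0$, we may assume that $G$ is connected. Applying it to $\mu$, we may lift $E$ through \eqref{isog} to a torsor which is trivial over $L'$. So we may assume that $G$ is basic. Case (I) follows from \cite{BL}.

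In case (II), the induced $H$-torsor is trivial. This needs an argument only in case (d). There the induced $U$-torsor has an $L$-point by \cite{BL}. Suppose that this point lies outside the induced $U^0$-torsor. Then $U(L')\neq U^0(L')$, so $\cA_{L'}$ is split by Kneser's lemma \cite[\S2.6]{Kn}. As $q$ is odd, $\cA$ is split, and we can translate the point by a reflection. Hilbert's Theorem 90 then gives a point of the $H$-torsor.

Thus $E\cong\nu^{-1}(t)$ with $t\in T(L)\cap\nu H(L')$. By Lemma \ref{norm}, both $t^q$ and $t^e$ lie in $\nu H(L)$. Hence so does $t$.
\end{proof}

\section{Torsors on acyclic towers of curves}

In this section $K$ is any field in which $e$ is invertible.

\subsection{Acyclic towers}
A \emph{tower} is a cofiltered system of pointed smooth connected affine $K$-curves $(C_i,a_i)$, with $a_i\in C_i(K)$ and with \'etale transition maps. We call it \emph{acyclic} if
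\[
\varinjlim\,H^1(C_{i,\overline K},\ZZ/e)=0 .
\]
Let $\mu$ be a finite Galois module killed by a power of $e$. By d\'evissage the same vanishing then holds with coefficients in $\mu$. The curves are affine, so they have no geometric cohomology in higher degree. The Hochschild--Serre spectral sequence therefore gives $H^m(K,\mu)=\varinjlim H^m(C_i,\mu)$ for all $m$. Consequently,
\begin{equation}\label{dies}
\text{a class in $H^m(C_i,\mu)$ which vanishes at $a_i$ vanishes on some $C_j$.}
\end{equation}
Acyclicity is preserved by algebraic extensions of $K$, and by passing to the part of the tower above a given member.

\begin{theorem}\label{rigid}
Let $(C,a)$ be a member of an acyclic tower, let $G$ be a classical $K$-group, and let $E$ be a $G$-torsor over $C$. Then $E$ and $E_a$ become isomorphic over $K(C_j)$ for some $j$.
\end{theorem}

By Lemma \ref{insep}, we may and do assume that $K$ is perfect. Let $\overline C$ be the smooth completion of $C$, and let $\partial=\overline C\setminus C$ with its reduced structure. For $C_j\to C$ in the tower, let $L$ be the perfect closure of $K(C_j)$ and let $x\in C(L)$ be the tautological point. By Lemma \ref{insep} again, we have to find $j$ with $E_x\cong E_{a,L}$.

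\begin{lemma}\label{function}
Let $Y\subset C\setminus\{a\}$ be a finite set of closed points. For a suitable $j$ there is a function $g\in L(C)^\times$ such that
\[
g|_{\partial_L}=1,\qquad \dv(g)=[x]-[a]+e\,\mathfrak d,
\]
where $\mathfrak d$ is a divisor supported on $(C\setminus Y)_L$.
\end{lemma}

\begin{proof}
Let $J$ be the generalized Jacobian of $\overline C$ with modulus $\partial$ \cite[Ch.~V]{Se}. It is a semi-abelian variety. It classifies line bundles of degree $0$ trivialized along $\partial$, and these have no automorphisms. Hence $J(L)$ is the group of divisors of degree $0$ on $C_L$, modulo the divisors of functions equal to $1$ on $\partial_L$.

Let $\iota\colon C\to J$ be the map $c\mapsto[c]-[a]$. The pullback of $[e]\colon J\to J$ along $\iota$ is a $J[e]$-torsor which is trivial at $a$. By \eqref{dies} it is trivial on some $C_j$, and so $\iota(x)\in eJ(L)$. Weak approximation on $\overline C_L$ allows us to move $\mathfrak d$ off $Y_L$ within its class.
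\end{proof}

\subsection{Hermitian forms}

\begin{proposition}\label{herm}
Theorem \ref{rigid} holds for $G=U(\cA,\sigma)$.
\end{proposition}

\begin{proof}
The torsor $E$ is given by a unimodular hermitian form $h_0$ over $\cA\otimes\cO_C$. Let $(M,h)$ be the orthogonal sum of $h_0$ and the constant form $-h_{0,a}$. Then $h_a$ is hyperbolic. By Witt cancellation, it suffices to make $h_x$ trivial in the Witt group.

The group $\Pic(C)/2$ embeds in $H^2(C,\mu_2)$, and the transition maps are \'etale. So by \eqref{dies}, after moving up the tower, we may assume that $\Omega^1_C$ is a square in $\Pic(C)$. Choose a nonzero rational differential $\omega$ of even order at every point of $C$. Choose $j$ and $g$ as in Lemma \ref{function}. Since $e$ is even, $g$ has odd order exactly at $x$ and $a$.

On $(M\oplus M)\otimes L(C)$, consider the hermitian form
\[
\eta=(h\perp -g\,h)\cdot\omega ,
\]
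with values in $\cA\otimes\Omega^1_{L(C)/L}$. For a closed point $c\in\overline C_L$ and an $\cA\otimes\cO_c$-lattice $\cM_c$, let $\cM_c^\sharp$ be the dual lattice with respect to $\cA\otimes\Omega^1_c$. We choose lattices as follows.

\begin{itemize}
\item Let $c\in C_L\setminus\{x,a\}$. Both $\omega$ and $g\omega$ have even order at $c$. Scaling the two copies of $M_c$ by powers of a uniformizer gives a self-dual lattice. For almost all $c$ we take $M_c\oplus M_c$ itself.
\item Let $c\in\partial_L$. Since $g(c)=1$, the function $g$ is a square in the completion at $c$, and $\eta$ is hyperbolic there. Take a lattice in one Lagrangian and its dual in a complementary Lagrangian. Their sum is self-dual.
\item Let $c\in\{x,a\}$. Scaling gives a lattice $\cM_c\subset\cM_c^\sharp$ whose quotient $\cM_c^\sharp/\cM_c$ is the fibre of $M$ at $c$. The form $\mathrm{Res}_c\,\eta$ on this quotient is $b_ch_c$ for some $b_c\in L^\times$.
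\end{itemize}

These lattices define vector bundles $\cM\subset\cM^\sharp$ on $\overline C_L$ with an action of $\cA$. The reduced trace down to $K$ identifies $\cM^\sharp$ with $\cM^\vee\otimes\Omega^1$. The module $Q=H^0(\cM^\sharp/\cM)$ carries the nondegenerate form $b_xh_x\perp b_ah_{a,L}$, given by the sum of the residues. In the exact sequence
\[
H^0(\overline C_L,\cM^\sharp)\longrightarrow Q\longrightarrow H^1(\overline C_L,\cM),
\]
the second map is the transpose of the first by Serre duality. So the image of the first map is an $\cA_L$-submodule equal to its own orthogonal. Thus $b_xh_x\perp b_ah_{a,L}$ is trivial in the Witt group. Since $h_a$ is hyperbolic, $h_x$ is trivial as well.
\end{proof}

\subsection{Norms}

\begin{proposition}\label{recip}
Let $1\to G\to H\to T\to1$ be as in {\rm(II)}. Let $E$ be a $G$-torsor over $C$ which is trivial at $a$. Assume that the induced $H$-torsor $P$ is generically trivial. Then $E_x$ is trivial for a suitable $j$.
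\end{proposition}

\begin{proof}
There is a $\nu$-equivariant map $\nu_P\colon P\to T$ whose fibre over $1$ is $E$. If $u$ is an $F$-point of $P$ over $c\in C(F)$, for a field $F$, then $E_c$ is trivial if and only if $\nu_P(u)\in\nu H(F)$.

By \S\ref{spec}, the torsor $P$ is Zariski locally trivial. Choose a section $u$ over $C\setminus Y$, where $Y$ is finite and $a\notin Y$, and put $t=\nu_P(u)\in T(C\setminus Y)$. We have $t(a)\in\nu H(K)$, and we want to show that $t(x)\in\nu H(L)$. For $y\in Y$, let $\lambda_y$ be the cocharacter of $T_{K(y)}$ defined by $\langle\chi,\lambda_y\rangle=\mathrm{ord}_y\,\chi(t)$ for all geometric characters $\chi$.

\begin{claim}\label{claim}
For every field $F\supset K(y)$ we have $\lambda_y(F^\times)\subset\nu H(F)$.
\end{claim}

Write $\widehat{\cO}_y=K(y)[[s]]$ and compare $u$ with a section of $P$ over this ring. We obtain $h(s)\in H(K(y)((s)))$ such that
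\[
\nu(h(s))=\lambda_y(s)\,t_0(s),\qquad t_0\in T(K(y)[[s]]).
\]
For $b\in F^\times$ it follows that
\[
\nu\bigl(h(bs)\,h(s)^{-1}\bigr)=\lambda_y(b)\cdot t_0(bs)\,t_0(s)^{-1}.
\]
The factor $t_0(bs)t_0(s)^{-1}$ is congruent to $1$ modulo $s$. It lifts to $H(F[[s]])$ because $\nu$ is smooth. Hence the $G$-torsor $\nu^{-1}(\lambda_y(b))$ has a point over $F((s))$. By (S2) it has a point over $F$, which proves the claim.

Now choose $j$ and $g$ as in Lemma \ref{function}. Apply Weil reciprocity to $g$ and $\chi(t)$, for every character $\chi$. The points of $\partial_L$ contribute nothing, because $g=1$ there. We obtain the identity
\[
t(x)\,t(a)^{-1}\,t(\mathfrak d)^e=\prod_{c\in Y_L}N_{L(c)/L}\bigl(\lambda_c(g(c))\bigr)\qquad\text{in }T(L).
\]
Here $t(\mathfrak d)$ is defined by taking norms, and $\lambda_c$ is the base change of $\lambda_y$ for the point $y$ below $c$. By Claim \ref{claim} and Lemma \ref{norm}, the right side and $t(\mathfrak d)^e$ lie in $\nu H(L)$. Therefore $t(x)\in\nu H(L)$.
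\end{proof}

\subsection{Proof of the rigidity theorem}

\begin{proof}[Proof of Theorem \ref{rigid}]
We move up the tower whenever convenient. After twisting $G$ by $E_a$, we may assume that $E_a$ is trivial. By \eqref{dies} the torsor $E/G^0$ becomes trivial, so we may assume that $G$ is connected. The obstruction in $H^2(C,\mu)$ to lifting $E$ through \eqref{isog} vanishes at $a$, so $E$ lifts by \eqref{dies}. It suffices to prove the theorem for the lift.

By Shapiro's lemma we are reduced to a basic group over a finite extension of $K$. Twisting once more, we may again assume that $E_a$ is trivial. Case (I) follows from Proposition \ref{herm}.

In case (II), by Proposition \ref{recip}, it suffices to make the induced $H$-torsor generically trivial. This is automatic in (a) and (b), and in (c) it is Proposition \ref{herm}.

In case (d), the induced $U$-torsor is a disjoint union $P^+\sqcup P^-$ of two $U^0$-torsors, where $P^+$ is induced by $E$. By Proposition \ref{herm} we may assume that one of them has a rational section. Suppose that it is $P^-$. Then $P^-_a$ has a $K$-point by (S1), and so does $P_a^+$. Hence $U(K)\neq U^0(K)$, and translating gives a rational section of $P^+$. In both cases Hilbert's Theorem 90 lifts a rational section of $P^+$ to the $H$-torsor.
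\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
The pointed connected finite \'etale covers $(C',a')$ of $(C,a)$ form a tower. The point $a'$ splits the sequence of fundamental groups of $C'$. So the maximal abelian cover of exponent $e$ of $C'_{\overline K}$, which is finite, descends to a pointed cover of $C'$. Thus the tower is acyclic. Apply Theorem \ref{rigid} and \S\ref{spec}.
\end{proof}

\section{Contraction method}

\subsection{The henselian disc}
We return to the ring $A$, with maximal ideal $\mathfrak m$, residue field $k$ and fraction field $K$. Let $A\langle s\rangle$ be the henselization of $A[s]$ along $\mathfrak m[s]$. It is a regular noetherian domain, so
\[
\DD=\Spec\bigl(K\otimes_AA\langle s\rangle\bigr)
\]
is a Dedekind scheme. Every $b\in A$ defines a $K$-point $s=b$ of $\DD$, and this is the only point of $\DD$ with that coordinate. The scheme $\DD$, pointed at $0$, is the limit of a tower. Its members are the generic fibres of the connected affine \'etale neighbourhoods of $\mathbb A^1_k$ in $\mathbb A^1_A$.

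\begin{lemma}\label{disc}
This tower is acyclic.
\end{lemma}

\begin{proof}
Let $\epsilon\colon\Spec\overline K\to\Spec A$ be the natural map and put $\mathcal F=R\epsilon_*\ZZ/e$. Then
\[
R\Gamma(\DD_{\overline K},\ZZ/e)=R\Gamma(A\langle s\rangle,\mathcal F)=R\Gamma(\mathbb A^1_k,\mathcal F)=R\Gamma(k,\mathcal F)=R\Gamma(A,\mathcal F)=\ZZ/e .
\]
The first equality is smooth base change \cite[XVI]{SGA4}, and the third is homotopy invariance \cite[XV]{SGA4}. The second and the fourth are Gabber's theorem on henselian pairs \cite{Ga}.
\end{proof}

\subsection{Contracting the coordinates}\label{model}
Let $\Lambda$ be a field, in which case we put $\pi=1$, or a henselian discrete valuation ring with uniformizer $\pi$. In this subsection, $A=\Lambda\{t_1,\dots,t_d\}$ is the henselization of $\Lambda[t_1,\dots,t_d]$ at the origin of the closed fibre. It is algebraic over $\Lambda[t_1,\dots,t_d]$. So a map from $A$ to a domain is injective as soon as it is injective on polynomials.

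Let $G$ be a classical $\Lambda$-group, let $S$ be as in Lemma \ref{finite}, and let $n$ be the order of $S$. Put $\Delta=\dv(\pi t_1\cdots t_d)$.

\begin{proposition}\label{contract}
Let $\alpha\in H^1(K,G)$ be unramified outside $\Delta$, and fix an index $i$. Let $m=n$; if $\alpha$ is unramified along $t_i=0$, we also allow $m=1$. Let $\rho\colon A\to A\langle s\rangle$ be the $\Lambda$-map which sends $t_i$ to $s^mt_i$ and fixes the other coordinates. Then
\[
\rho_*\alpha=\alpha\qquad\text{in }H^1(\Frac A\langle s\rangle,G).
\]
\end{proposition}

\begin{proof}
We first show that $\rho_*\alpha$ is unramified at every closed point $c$ of $\DD$. Let $\mathfrak p\in\Spec A$ be the image of $c$ under $\Spec\rho$.

Suppose that $s(c)\neq0$. Then $\mathfrak p$ lies outside $\Delta$. The $d-1$ coordinates other than $t_i$ remain algebraically independent over $\Frac\Lambda$ modulo $\mathfrak p$. So $\mathfrak p$ has height at most one, and $\alpha$ extends over $A_{\mathfrak p}$.

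Suppose that $s(c)=0$. Then $\mathfrak p=(t_i)$, and there is nothing to prove if $m=1$. Otherwise, write $\alpha$ as the image of an $S$-torsor over $K$. This torsor is tamely ramified at $\mathfrak p$, with index dividing $n$. The extension $A_{\mathfrak p}\to\cO_{\DD,c}$ has ramification index $n$. By Abhyankar's lemma for finite covers, the pullback is unramified at $c$.

Since $\DD$ is Dedekind, these local extensions glue to a $G$-torsor over $\DD$. It descends to a member of the tower. By Lemma \ref{disc} and Theorem \ref{rigid}, the class $\rho_*\alpha$ comes from some $\beta\in H^1(K,G)$. At $s=1$ the map $\rho$ specializes to the identity. Thus $\beta=\alpha$ by (S1).
\end{proof}

Put $F=(\Frac\Lambda)((t_d))\cdots((t_1))$. It contains $\Lambda[[t_1,\dots,t_d]]$, and hence $K$.

\begin{corollary}\label{inj}
Two classes of $H^1(K,G)$ which are unramified outside $\Delta$ and agree over $F$ are equal.
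\end{corollary}

\begin{proof}
Put $A'=A\{s_1,\dots,s_d\}$. For $0\le i\le d$, let $\rho_i\colon A\to A'$ send $t_j$ to $s_j^nt_j$ for $j\le i$, and to $t_j$ for $j>i$. Let $\alpha$ be unramified outside $\Delta$. Extend $\rho_{i-1}$ to an injection $A\langle s\rangle\to A'$ by $s\mapsto s_i$. It carries the identity of Proposition \ref{contract} to $\rho_{i*}\alpha=\rho_{i-1*}\alpha$. Hence $\rho_{d*}\alpha=\alpha$ over $\Frac A'$, and a fortiori over
\[
K'=K((s_d))\cdots((s_1)).
\]
The substitution $t_j\mapsto s_j^nt_j$ defines an embedding $F\to K'$ which extends $\rho_d$. So $\alpha_F$ determines $\alpha_{K'}$. By (S2), this in turn determines $\alpha$.
\end{proof}

\begin{proposition}\label{exist}
Let $D=\dv(\pi t_1\cdots t_q)$ with $q\le d$. Every class $\alpha\in H^1(K,G)$ which is unramified outside $D$ is induced by an $S$-torsor over $A_D$.
\end{proposition}

\begin{proof}
The class $\alpha_F$ comes from an $S$-torsor over $F$. The field $F$ has a henselian valuation with residue field $k$. Its value group has as a basis the values of the $t_i$, together with that of $\pi$ when $\pi\ne1$.

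The inertia group acts on this $S$-torsor through a homomorphism to a group of order $n$, and $n$ is invertible in $k$. So the torsor is split by adjoining $n$-th roots of $\pi,t_1,\dots,t_d$ to $F\otimes_\Lambda\Lambda'$, for a suitable Galois cover $\Lambda'$ of $\Lambda$ which splits $S$ and $\mu_n$. The same construction gives a Galois cover of $A_\Delta$ with the same group. Hence the torsor descends to an $S$-torsor $P$ over $A_\Delta$. By Corollary \ref{inj}, $P$ induces $\alpha$.

It remains to remove the extra branches. For $i>q$, let $\theta_i\colon A\to A$ send $t_i$ to $t_i^n$ and fix the other coordinates. Apply Proposition \ref{contract} with $m=1$, and specialize at $s=t_i^{n-1}$ by (S1). This gives $\theta_{i*}\alpha=\alpha$. So $\alpha$ is also induced by $(\theta_{q+1}\cdots\theta_d)_*P$. This last torsor is split by a cover which involves only the roots of $\pi,t_1,\dots,t_q$. It therefore extends over $A_D$.
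\end{proof}

\subsection{The classification theorem}

\begin{proof}[Proof of Theorem \ref{main}]
The map is injective by \cite[\S6.2]{Gi}.

Let $\alpha\in H^1(K,G)_{nr}$. We can find nonzero elements $h_1,\dots,h_N\in A$ without common factor, and torsors $E_l$ over $A_D[1/h_l]$ with generic class $\alpha$. Choose a nonzero multiple $h$ of $h_1\cdots h_N$ such that the $E_l$ are isomorphic over $A_D[1/h]$.

By Popescu's theorem \cite[Tag 07GC]{St}, $A$ is a filtered colimit, along local maps, of henselizations $A_0$ of local rings of smooth $V$-schemes. The $f_i$, the group $G$ and all the above data descend to one such $A_0$.

The residue field of $A_0$ is separably generated over the perfect residue field of $V$. Lifting a separating transcendence basis and using Hensel's lemma, we get $A_0\cong\Lambda\{t_1,\dots,t_d\}$ as in \S\ref{model}. The $f_i$ are linearly independent in the cotangent space of $A_0$, because they are so in that of $A$. Hence we can choose the coordinates so that $D=\dv(\pi t_1\cdots t_q)$. The group $G$ comes from $\Lambda$. This holds by \cite[XXIV.1.21]{SGA3} if $G$ is connected, and by assumption otherwise.

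A common factor of the $h_l$ in the factorial ring $A_0$ maps to a unit of $A$, so it is a unit. The generic class of the $E_l$ over $A_0$ is thus unramified outside $D$. By Proposition \ref{exist}, it is also the generic class of a torsor $E'$ over $(A_0)_D$ induced by an $S$-torsor.

Apply (S1) to $E_1$ and $E'$ over the localization of $A_0$ at the kernel of $A_0\to A$. We get $\alpha=[E'_K]$. By \S\ref{loop}, $E'_{A_D}$ is a tame loop torsor. This proves surjectivity.

Finally, $A_D$ is a regular domain containing a field. So generically isomorphic $G$-torsors over it are Zariski locally isomorphic by \cite{FP,Pa20}. For non-connected $G$, one first notes that a rational section of the finite \'etale quotient of the scheme of isomorphisms extends, which reduces the statement to a form of $G^0$.
\end{proof}

\begin{corollary}
Under the assumptions of Theorem \ref{main}, the following hold.

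\smallskip
\noindent{\rm(1)} Twisting gives a bijection
\[
\coprod_{[E]\in\Htl(A_D,G)}H^1_{\mathrm{Zar}}(A_D,{}^EG)\xrightarrow{\ \sim\ }H^1(A_D,G).
\]

\noindent{\rm(2)} The map $H^1(K,G)_{nr}\to H^1(K_v,G)$ is injective.

\smallskip
\noindent{\rm(3)} Let $G$ act on a smooth projective $A$-scheme $Z$, and let $\alpha\in H^1(K,G)_{nr}$. Then the twist ${}^\alpha Z$ has a $K$-point if and only if it has a $K_v$-point.
\end{corollary}

\begin{proof}
Part (1) restates the last assertion of Theorem \ref{main}. Parts (2) and (3) hold for tame loop classes by \cite[\S6.2 and Theorem 6.1]{Gi}, and Theorem \ref{main} shows that there are no other unramified classes.
\end{proof}

In this section the type of $G$ was used only through Theorem \ref{rigid} for the disc $\DD$. That special case, for an exceptional group, would give Theorem \ref{main} for it as well.

\section{Examples}

We now drop (H), so that $A$ is an arbitrary henselian regular local ring. For two groups, the torsors defined on all of $A_D$ can still be described generically, by abelian methods.

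\subsection{The orthogonal group}

\begin{proposition}
Assume that $p\ne2$. Every regular quadratic form $q$ over $A_D$ becomes diagonalizable after adding a hyperbolic form, and the map $W(A_D)\to W(K_v)$ is injective. Moreover, $q_K$ is the generic fibre of a diagonalizable form over $A_D$.
\end{proposition}

\begin{proof}
We show by induction on $r$ that $W(A_D)$ is generated by the forms $\langle u\rangle$ with $u\in A_D^\times$. For $r=0$ the ring is local, so this is clear.

Put $R=A[1/f_1\cdots f_{r-1}]$. Localization and d\'evissage \cite{Ba,Ge} give an exact sequence
\[
W(R)\to W(A_D)\xrightarrow{\ \delta\ }W(R/f_r),
\]
with $\delta\langle f_ru\rangle=\pm\langle\bar u\rangle$ for $u\in R^\times$. The induction hypothesis applies to $R$ and to $R/f_r$. Every unit of $R/f_r$ is a monomial times a unit of $A/f_r$, so it lifts to a unit of $R$. This completes the induction.

Hence $q$ is Witt equivalent to a diagonal form, which gives the first assertion. By \cite[\S7.2]{Gi}, a diagonal form is the sum of a hyperbolic form and a diagonalizable form $q_0$ which is anisotropic over $K_v$. This gives the injectivity. It also shows that $q_{0,K}$ is the anisotropic part of $q_K$, which gives the last assertion.
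\end{proof}

\subsection{The projective linear group}

\begin{proposition}
Let $\cA$ be an Azumaya $A_D$-algebra of degree $N$ prime to $p$. Then $\cA_K$ is the generic fibre of a tame loop algebra, and $\cA_K$ and $\cA_{K_v}$ have the same index.
\end{proposition}

\begin{proof}
By absolute purity \cite{Fu}, the cohomology of $A^{sh}_D$ with coefficients $\ZZ/N$ is the exterior algebra on the Kummer classes of the $f_i$. So the universal tame cover of $A_D$ has no higher cohomology with these coefficients. The class of $\cA$ in $H^2(A_D,\mu_N)$ therefore comes from $H^2(\Gamma,\mu_N(B))$, for some $\Gamma=\Gal(B_{D,n}/A_D)$. The corresponding twisted regular representation of $\Gamma$ over $B$ defines a tame loop algebra in the Brauer class of $\cA$.

Choose such a tame loop algebra $\mathcal B$ of minimal degree. Suppose that $\mathcal B_{K_v}$ is not a division algebra. By \cite[\S6.1]{Gi}, the loop cocycle is then reducible. So it fixes a nontrivial idempotent of the Azumaya $A$-algebra defined by its arithmetic part. The corresponding corner of $\mathcal B$ is a tame loop algebra of smaller degree in the same class, which is a contradiction.

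Thus $\mathcal B_{K_v}$ and $\mathcal B_K$ are division algebras, and $\cA_K$ is a matrix algebra over $\mathcal B_K$.
\end{proof}

\end{document}
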